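# Density of states in locally ordered quadrupole glasses: exact decay energy and termination of the exponential tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computer simulation has shown that quadrupole glasses built of ordered Voronoi domains develop exponential tails of the density of states (DOS). We derive these tails analytically and find their decay energy in closed form for an arbitrary quadrupole tensor. In units of the nearest neighbor interaction it equals $16/9$ for planar quadrupoles, and $8/(3\sqrt3)$ and $4/3$ for the two tails of axial quadrupoles. The tails are produced by junctions of four domains. For large domains of linear size $l$, the exponential law with decay energy $E_e$ holds up to the energy $3E_e\ln l$, to leading order, and fails beyond it. The ultimate tail is doubly exponential, and we determine its dependence on both the energy and $l$.

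## I. INTRODUCTION

Carriers in an amorphous organic semiconductor spend most of their time in the tail of the DOS $P(E)$, so the form of this tail controls the transport. A Gaussian DOS [1], which arises from independently oriented multipoles [2], allows the carriers to equilibrate at any temperature. An exponential tail $P(E)\propto\exp(-|E|/E_e)$ prevents equilibration for $kT<E_e$.

Novikov [3] found by simulation that exponential tails appear in a quadrupole glass (QG) built of ordered domains, and that the deep states lie at the domain interfaces. The decay energy $E_e$ was obtained by fitting, and one tail of the axial QG appeared to stay Gaussian. That paper noted the absence of an analytic approach. It left open whether the exponential law continues to arbitrarily deep energies or gives way to another one. The closest analytic result known to us concerns the QG without local order, where a saddle point calculation gives doubly exponential far tails [4].

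Several ingredients of an explanation are known in other fields. The field of a uniform polyhedral inclusion has logarithmic singularities at edges and vertices [5]. Rare local geometries can determine the tail of a field distribution in a composite [6]. The John–Nirenberg inequality [7] gives exponential upper bounds for singular integrals of bounded functions. None of these results gives the decay energy or the range of the tail.

In this paper we solve the problem posed in Ref. 3 for an arbitrary quadrupole. We prove matching upper and lower bounds on the tail, with constants independent of the domain size. The central step is the exact solution of an extremal problem for partitions of the sphere into convex cones.

## II. MODEL OF THE LOCALLY ORDERED GLASS

Quadrupoles occupy a simple cubic lattice with spacing $a$, and energy is measured in units of $E_0=eQ/2\varepsilon a^3$. The dimensionless quadrupole tensor $q\ne0$ is symmetric and traceless. Its eigenvalues are $q_1\ge q_2\ge q_3$, and $|q|^2=\operatorname{tr}q^2$. The axial QG has $q=\mathrm{diag}(1,-\frac12,-\frac12)$ and the planar QG has $q=\mathrm{diag}(1,0,-1)$.

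Domains are the Voronoi cells $V_i$ of a Poisson process of seeds $x_i$ with density $(la)^{-3}$, $l\ge1$. All quadrupoles in $V_i$ equal $q^{(i)}$, an independent, uniformly rotated copy of $q$. This is the sharp interface model of Ref. 3, with $l=l_a$, taken in infinite volume and with seeds not tied to lattice sites.

We measure lengths in units of $la$. The seeds then have unit density and the lattice spacing is $\delta=1/l$. The carrier energy at the origin is

$$E=\int\frac{y\cdot q(y)\cdot y}{|y|^5}\,m_\delta(dy),\tag{1}$$

where $m_\delta$ gives weight $\delta^3$ to each lattice site $y\neq0$. The case $l=\infty$ ($\delta=0$) means Lebesgue measure and a principal value at the origin. We study the integrated DOS

$$N_l(t)=\mathrm{Prob}(E>t).$$

The low energy tail is obtained by replacing $q$ with $-q$. Throughout, $C$ and $c$ denote positive constants that depend only on $q$ and may change from line to line.

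Let $E[r,r')$ be the contribution of $r\le|y|<r'$ to Eq. (1), and let $p(z)$ be the probability that two points separated by $z$ share a cell. If they do, one of them has no seed closer than $|z|/2$, so $p(z)\le2e^{-\pi|z|^3/6}$. Averaging over rotations gives

$$\langle q_{ab}(y)q_{cd}(y')\rangle=\tfrac15|q|^2\,p(y-y')\,\Pi_{ab,cd},\tag{2}$$

where $\Pi$ projects onto symmetric traceless tensors. Hence Eq. (1) converges in mean square, and $\langle E[r,\infty)^2\rangle\le Cr^{-3}$ for $r\ge1$.

We need two elementary estimates. First, since $n\cdot q(y)\cdot n\le q_1$ for unit vectors $n$,

$$E[r,r')\le4\pi q_1\ln(r'/r)+C,\qquad \delta\le r<r'.\tag{3}$$

Second, if the open ball $B_r$ about the origin meets at most ten cells and $r\ge\delta$, then

$$E[0,r)=\int_\delta^rF(\rho)\frac{d\rho}{\rho}+O(1),\qquad F(\rho)=\int_{S^2}n\cdot q(\rho n)\cdot n\,dn.\tag{4}$$

To obtain these estimates, compare the sum with the integral in a shell of radius of order $2^j\delta$. Cells are convex, so $O(4^j)$ lattice cubes meet a cell boundary or a bounding sphere, and each causes an error $O(8^{-j})$. The other $O(8^j)$ cubes cause errors $O(16^{-j})$ each. The total is summable over $j$.

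## III. RESULTS AND DISCUSSION

Define

$$E_+=\begin{cases}\dfrac89\sqrt{2\operatorname{tr}q^2},&\det q\ge0,\\[2mm]\dfrac89\,(q_1-q_3),&\det q\le0,\end{cases}\tag{5}$$

and let $E_-$ be the same quantity for $-q$. Put $\eta=1/100$ and $x_+=\max(x,0)$. The main result consists of three statements.

*Upper bound.* For all $1\le l\le\infty$ and $t\ge C$,

$$N_l(t)\le t^{C}\exp\left[-\frac t{E_+}-\eta\left(\frac t{E_+}-3\ln l\right)_+\right].\tag{6}$$

*Lower bound.* If $t\ge C$ and $t+C\ln t\le3E_+\ln l$, then

$$N_l(t)\ge t^{-C}\exp(-t/E_+).\tag{7}$$

*Ultimate tail.* For finite $l$ and $t\ge4\pi q_1\ln[l\ln(3l)]+C$,

$$c\,l^{-3}e^{3t/(4\pi q_1)}\le-\ln N_l(t)\le C\,l^{-3}e^{3t/(4\pi q_1)}.\tag{8}$$

Thus $\ln N_l(t)=-t/E_++O(\ln t)$ in the window of Eq. (7), which is unbounded for $l=\infty$. The end of the window is sharp. For $t=x\ln l$ and $l\to\infty$, the ratio $-\ln N_l(t)/t$ tends to $1/E_+$ if $0<x<3E_+$, and its lower limit exceeds $1/E_+$ if $x>3E_+$.

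| Tail | Decay energy | End of the exponential law | Ultimate slope of $\ln(-\ln N_l)$ |
|---|---|---|---|
| Axial, high energy | $8/(3\sqrt3)\approx1.54$ | $4.62\ln l$ | $3/(4\pi)$ |
| Axial, low energy | $4/3$ | $4\ln l$ | $3/(2\pi)$ |
| Planar, both | $16/9\approx1.78$ | $5.33\ln l$ | $3/(4\pi)$ |

The mechanism is as follows. At distance $r\ll1$ from a junction of $k$ domains the energy is about $G\ln(1/r)$, where $G$ depends on the shape of the junction and on the orientations. The probability of finding such a junction that close is of order $r^{k-1}$. The tail is therefore set by the largest value of $G/(k-1)$. We find this value in Sec. III B and turn the picture into a proof in Secs. III C and III D.

### A. Width of the central peak

Keep the rescaled seeds fixed and let $\delta\to0$. The origin is almost surely interior to a cell, and within that cell the lattice sums over small balls vanish by cubic symmetry. Elsewhere the Riemann sums converge, and the distant part is uniformly small in mean square. So $E$ converges in probability to its value at $l=\infty$. By Eq. (6) all moments converge as well.

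The Fourier transform of the kernel $(y_ay_b-\frac13\delta_{ab}y^2)/|y|^5$ is $-\frac{4\pi}3(k_ak_b/k^2-\frac13\delta_{ab})$. It is the bounded pointwise limit of the transforms of the truncated kernels [8]. Its squared norm is $32\pi^2/27$ for every $k\neq0$. Since $p(0)=1$, Eq. (2) gives

$$\sigma_\infty^2=\frac{32\pi^2}{135}\operatorname{tr}q^2.\tag{9}$$

Thus $\sigma_\infty\approx1.87$ for the axial QG and $2.16$ for the planar QG. This accounts for the weak size dependence of $\sigma$ reported in Ref. 3.

### B. The strongest junction of domains

Distinct points $x_1,\dots,x_k$ divide the unit sphere into the convex regions

$$A_i=\{n:\ n\cdot x_i\ge n\cdot x_j\text{ for all }j\}.$$

Define the strength of this junction as

$$G=\sum_{i=1}^k\int_{A_i}n\cdot q^{(i)}\cdot n\,dn,\tag{10}$$

and let $G_k$ be its supremum over positions and orientations. We claim that

$$G_1=G_2=0,\qquad G_3\le1.95E_+,\qquad G_4=3E_+,\qquad G_k\le0.798\,kE_+\quad(k\ge2),\tag{11}$$

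and that $G_4$ is attained by four distinct points of the unit sphere.

The strength is continuous in the points, so for upper bounds we may take them in general position. Equation (5) and $q_1-q_3\le\sqrt2|q|$ imply

$$E_+\ge\tfrac89(q_1-q_3)\ge\tfrac43q_1.\tag{12}$$

*Reduction to the boundary.* The function $Y=n\cdot q\cdot n$ obeys $\Delta_{S^2}Y=-6Y$. For a convex spherical polygon $A$, Green's formula therefore gives

$$\int_AY\,dn=\frac13\sum_{\rm sides}L\;\nu\cdot q\cdot\mu.\tag{13}$$

Here $L$ is the chord length of a side, $\mu$ is the midpoint of its arc, and $\nu$ is the inward unit normal to its plane. We used $\partial_\nu Y=2\nu\cdot q\cdot n$ and $\int n\,ds=L\mu$ along the side.

*Two and three domains.* Consider a lune with opening angle $\theta$, edge along $z$ and bisector along $x$. Equation (13) gives

$$\int_AY\,dn=\tfrac23\sin\theta\,(q_{xx}-q_{yy})\le\tfrac23\sin\theta\,(q_1-q_3),\tag{14}$$

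with equality for a suitable orientation. A hemisphere contributes zero, so $G_1=G_2=0$. Three points give three lunes with $\theta_i<\pi$ and $\sum\theta_i=2\pi$. By concavity $\sum\sin\theta_i\le3\sqrt3/2$. Hence $G_3\le\sqrt3(q_1-q_3)\le1.95E_+$.

*Contribution of one domain.* For $k\ge2$ each $A_i$ lies in a hemisphere. Since $Y$ is even and has zero mean,

$$\int_AY\,dn=\frac12\int_{A\cup(-A)}Y\,dn\le\frac14\int_{S^2}|Y|\,dn.$$

For any orientation of the axes this yields

$$\int_A(n_x^2-n_z^2)\,dn\le\frac43,\qquad\int_AP_2(n_z)\,dn\le\frac{2\pi}{3\sqrt3},\tag{15}$$

where $P_2(z)=(3z^2-1)/2$. For the opposite sign, convexity gives a better bound:

$$-\int_AP_2(n_z)\,dn\le1.\tag{16}$$

To prove Eq. (16), project the part of $A$ with $n_z>0$ from the center onto the plane $z=1$. The image is a convex polygon $D$, possibly unbounded. In polar coordinates $(\rho,\varphi)$ the contribution of this part is

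$$\int[H(\rho_{\rm in})-H(\rho_{\rm out})]\,d\varphi\le\int H(\rho_{\rm in})\,d\varphi,\qquad H(\rho)=\frac{\rho^2}{2(1+\rho^2)^{3/2}},$$

where the ray with angle $\varphi$ enters $D$ at $\rho_{\rm in}$ and leaves it at $\rho_{\rm out}$. Let $d$ be the distance from the origin of the plane to $D$. If $d=0$, the right side vanishes.

If $d>0$, the visible boundary of $D$ consists of two branches that start at the nearest point. By convexity $\rho$ increases along each branch. Each visible side lies on a line that separates $D$ from the origin, so the distance $h$ of this line from the origin is at most $d$. Along that side

$$\left|\frac{d\varphi}{d\rho}\right|=\frac{h}{\rho\sqrt{\rho^2-h^2}}\le\frac{d}{\rho\sqrt{\rho^2-d^2}}.$$

As $H\ge0$, the integral is at most its value for a half-plane at distance $d$, which is

$$\int_{-\pi/2}^{\pi/2}H(d/\cos\varphi)\,d\varphi=\frac d{1+d^2}\le\frac12.$$

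The part with $n_z<0$ obeys the same bound, and Eq. (16) follows.

If $\det q\le0$, then $q_2\ge0$ and

$$q=2q_2\,\mathrm{diag}(\tfrac12,\tfrac12,-1)+(q_1-q_2)\,\mathrm{diag}(1,0,-1).$$

By Eqs. (15) and (16), each domain contributes at most

$$2q_2+\tfrac43(q_1-q_2)=\tfrac23(q_1-q_3)=\tfrac34E_+.\tag{17}$$

If $\det q>0$, then $q=s\,\mathrm{diag}(1,-\frac12,-\frac12)+b\,\mathrm{diag}(1,0,-1)$ with $s=-2q_2>0$ and $b=q_2-q_3\ge0$. Moreover $|q|^2=2(b+\frac34s)^2+\frac38s^2$. By Eq. (15) and the Cauchy–Schwarz inequality, each domain contributes at most

$$\frac43\left(b+\frac34s\right)+\left(\frac{2\pi}{3\sqrt3}-1\right)s\le\left[\frac89+\frac83\left(\frac{2\pi}{3\sqrt3}-1\right)^2\right]^{1/2}|q|.$$

The bracket is less than $1.0057$, while $E_+^2=\frac{128}{81}|q|^2$. So the contribution is below $0.798E_+$. This proves the last inequality in Eq. (11).

*Four domains, $\det q\le0$.* Equation (17) gives $G_4\le3E_+$. The vertices of a square produce four right-angled lunes, and by Eq. (14) they attain this value.

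*Four domains, $\det q>0$.* The points span a tetrahedron. The $A_i$ are triangles whose vertices are the outer unit normals $p_1,\dots,p_4$ of its faces. Each of the six sides joins one pair $p_a,p_b$ and separates one pair $A_i,A_j$, and every pair of either kind occurs once. Equation (13) becomes

$$G=\frac13\sum_{\rm sides}|p_a-p_b|\;\nu\cdot(q^{(i)}-q^{(j)})\cdot\mu.$$

For orthonormal $\nu,\mu$ and symmetric $X$ we have $|\nu\cdot X\cdot\mu|\le|X|/\sqrt2$. Also,

$$\sum_{a<b}|p_a-p_b|^2=16-\Big|\sum_ap_a\Big|^2,\qquad\sum_{i<j}|q^{(i)}-q^{(j)}|^2=16|q|^2-\Big|\sum_iq^{(i)}\Big|^2.$$

The Cauchy–Schwarz inequality now gives

$$G\le\frac{16}{3\sqrt2}|q|=3E_+.\tag{18}$$

To attain this bound, choose axes in which $q$ has zero diagonal. Such axes exist: take one axis on the cone $Y=0$ and repeat the choice in the orthogonal plane. Then $\det q=2q_{xy}q_{xz}q_{yz}>0$, and by reversing axes we can make all three entries positive. Define the unit vector

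$$(\alpha,\beta,\gamma)=\sqrt2\,(q_{yz},q_{xz},q_{xy})/|q|.$$

Place the four points along the directions $(\pm1/\alpha,\pm1/\beta,\pm1/\gamma)$ with an even number of minus signs. They form an isosceles tetrahedron, and the four triangles are related by rotations.

The triangle belonging to $(1/\alpha,1/\beta,1/\gamma)$ has vertices $(-\alpha,\beta,\gamma)$, $(\alpha,-\beta,\gamma)$ and $(\alpha,\beta,-\gamma)$. The side joining the last two has $\mu=(1,0,0)$ and $L\nu=2(0,\gamma,\beta)$, and the other sides are analogous. By Eq. (13) this triangle contributes

$$\tfrac43(\alpha q_{yz}+\beta q_{xz}+\gamma q_{xy})=\tfrac{2\sqrt2}3|q|=\tfrac34E_+.$$

Rotated copies of $q$ give the same contribution from the other three triangles. This completes the proof of Eq. (11). For the axial QG this junction is the regular tetrahedral one.

### C. Contribution of distant domains

We show that for $\varrho\ge1$ and $\tau\ge C$, uniformly in $l$,

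$$\mathrm{Prob}\big(E[\varrho,\infty)>\tau\big)\le\exp\left[-c\varrho^3e^{3\tau/(4\pi q_1)}\right].\tag{19}$$

For $j\ge0$ consider the shell $2^j\varrho\le|y|<2^{j+1}\varrho$, and tile space with cubes of side $b_j=2^{j/3}$. The shell meets $n_j\le C4^j\varrho^3$ cubes. The integral of the absolute value of the integrand of Eq. (1) over the part of one cube in the shell is at most $w_j=C4^{-j}\varrho^{-3}$.

Split the energy of the shell as $X_j+X_j'$. Here $X_j$ comes from points that have a seed within distance $2b_j$, and $X_j'$ comes from the remaining points.

The contribution of a cube to $X_j$ has zero mean. It depends only on the seeds within $2b_j$ of the cube and on their orientations. Cubes whose integer coordinates agree modulo 5 therefore contribute independently. A centered variable bounded by $w$ satisfies $\langle e^{\lambda X}\rangle\le e^{\lambda^2w^2/2}$ [9]. Hölder's inequality over the 125 classes of cubes then gives

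$$\ln\langle e^{\lambda X_j}\rangle\le C\lambda^2n_jw_j^2\le C\lambda^24^{-j}\varrho^{-3}.$$

A point that contributes to $X_j'$ lies in a cube with no seed. Cubes are empty independently, each with probability $e^{-2^j}$, so for $\lambda>0$

$$\ln\langle e^{\lambda X_j'}\rangle\le n_je^{-2^j}(e^{\lambda w_j}-1).$$

Apply Hölder's inequality with weight $2^{-j-2}$ for each of $X_j$ and $X_j'$. This requires $\lambda_j=2^{j+2}\varrho^3$, for which $\lambda_jw_j\le C$. Passing to infinitely many shells by Fatou's lemma, we find

$$\ln\langle e^{\varrho^3E[\varrho,\infty)}\rangle\le C\varrho^3\sum_j\big(2^{-j}+e^{-2^j}\big)\le C\varrho^3.$$

Markov's inequality gives $\mathrm{Prob}(E[\varrho,\infty)>C)\le e^{-\varrho^3}$. Apply this at the radius $\varrho'=\varrho\exp[(\tau-C')/(4\pi q_1)]$, with a sufficiently large constant $C'$, and bound $E[\varrho,\varrho')$ by Eq. (3). This proves Eq. (19).

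The same bound holds for $-E$, with $|q_3|$ in place of $q_1$. In particular, there is a function $\tau(t)=C\ln t$ such that

$$\mathrm{Prob}\big(|E[1,\infty)|>\tau(t)\big)\le e^{-t^2},\qquad t\ge C.\tag{20}$$

### D. Derivation of the exponential tails

Number the seeds by their distances $R_1<R_2<\dots$ from the origin, and set $\Delta_i=(R_i-R_1)/2$. For $y\in V_i$ we have $R_i-|y|\le|y-x_i|\le|y-x_1|\le R_1+|y|$. Hence $V_i$ can meet $B_r$ only if $\Delta_i<r$.

Let $J$ be a set of at most ten seeds that includes all those whose cells meet $B_r$, and let $G(J)$ be its strength, Eq. (10). The plane bisecting $x_i$ and $x_j$ lies at distance

$$h_{ij}=\frac{|R_i^2-R_j^2|}{2|x_i-x_j|}$$

from the origin. Translating all these planes to the origin turns the Voronoi partition of the sphere $|y|=r$ into the partition $\{A_i\}$. Each plane sweeps a solid angle $2\pi\min(1,h_{ij}/r)$, so

$$|F(r)-G(J)|\le C\sum_{i<j\in J}\min(1,h_{ij}/r).\tag{21}$$

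*Upper bound.* Let $k(r)$ be the number of indices $i\le11$ with $\Delta_i<r$. Define the increasing sequence

$$g_1=0,\quad g_2=1-\eta,\quad g_3=2-\eta,\quad g_k=k-1-\eta(k-4)\quad(k\ge4).$$

By Eq. (11), $G_k\le g_kE_+$ for every $k$. By Eq. (12), also $4\pi q_1\le3\pi E_+<g_{11}E_+$.

For $r<\Delta_{11}$, let $J$ consist of exactly those seeds whose cells meet $B_r$. Then $G(J)\le g_{k(r)}E_+$. Any two of these cells lie on opposite sides of their bisecting plane, so $h_{ij}<r$. There are at most 45 pairs, and $\int_h^\infty h\,dr/r^2=1$. The error in Eq. (21) therefore has a bounded integral with respect to $dr/r$.

We use Eq. (4) up to the radius $\min[1,\max(\delta,\Delta_{11})]$ and Eq. (3) from there to radius 1. This gives the deterministic bound

$$E[0,1)\le E_+\int_\delta^1g_{k(r)}\frac{dr}r+C=E_+(S-\eta W)+C,\tag{22}$$

where

$$\Lambda_i=\int_\delta^1\mathbf 1_{\{\Delta_i<r\}}\frac{dr}r,\qquad S=\sum_{i=2}^{11}\Lambda_i,\qquad W=\Lambda_2-\Lambda_4+\sum_{i=5}^{11}\Lambda_i.$$

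The $\Lambda_i$ do not increase with $i$ and lie in $[0,\ln l]$. Hence $W\ge(S-3\ln l)_+$.

The joint density of $R_1<\dots<R_{11}$ is $\prod_i(4\pi R_i^2)\,e^{-4\pi R_{11}^3/3}$. After integration over $R_1$, the joint density of $\Delta_2,\dots,\Delta_{11}$ is at most

$$C\int_{2\Delta_{11}}^\infty R^{22}e^{-4\pi R^3/3}dR\le C\prod_{i=2}^{11}e^{-\Delta_i}.$$

Under the product density on the right, the $\Lambda_i$ are independent and $\mathrm{Prob}(\Lambda_i>v)\le e^{-v}$ for $v\ge0$. Comparison with a sum of ten independent exponential variables gives

$$\mathrm{Prob}(S>v)\le C(1+v)^9e^{-v}.\tag{23}$$

Suppose that $E>t$ and that the event in Eq. (20) does not occur. Put $v=[t-\tau(t)-C]/E_+$. Equation (22) first gives $S>v$, and then $S>v+\eta(v-3\ln l)_+$. Equations (20) and (23) now prove Eq. (6).

*Lower bound.* Fix an optimal junction of four domains from Sec. III B, and take a large $u\le\ln l$. Consider the following event:

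- The ball $B_5$ contains exactly four seeds.
- Their distances obey $R_1\in[1,2]$ and $R_i-R_1\in[2e^{-u},3e^{-u}]$ for $i=2,3,4$.
- Their directions and orientations are within an angle $1/u$ of the optimal ones.

Three radial, eight angular and twelve orientational variables are constrained. The probability of the event is therefore at least $c\,u^{-20}e^{-3u}$.

On this event $\Delta_5>1$, so only these four cells meet $B_1$. For $r<e^{-u}$ the ball $B_r$ lies in $V_1$, and $F(r)=0$. The optimal directions are distinct. Hence $h_{ij}\le Ce^{-u}$, and the bisecting planes are tilted by $O(1/u)$ from the optimal ones. For $e^{-u}<r<1$, Eq. (21) gives

$$F(r)\ge3E_+-C/u-Ce^{-u}/r.$$

By Eq. (4), $E[0,1)\ge3E_+u-C$. Choose $3E_+u=t+\tau(t)+C$ with a large enough $C$. The hypothesis of Eq. (7) ensures that $u\le\ln l$. Then

$$N_l(t)\ge c\,u^{-20}e^{-3u}-e^{-t^2},$$

which proves Eq. (7).

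### E. Location of the deep states

The same estimates locate the tail states. Take $t$ in the window of Eq. (7) and condition on $E>t$. By Eqs. (7), (20) and (23), with conditional probability at least $1-1/t$ we have both $S\le t/E_++C\ln t$ and $|E[1,\infty)|\le\tau(t)$. Equation (22) then forces $W=O(\ln t)$ and $S=t/E_++O(\ln t)$, so

$$\Lambda_2,\Lambda_3,\Lambda_4=\frac t{3E_+}+O(\ln t),\qquad\Lambda_5=O(\ln t).\tag{24}$$

The four nearest seeds are thus equidistant from the site to within $t^Ce^{-t/(3E_+)}$, while the fifth is farther by at least $t^{-C}$. This refines the observation of Ref. 3 that deep states lie at interfaces: asymptotically they lie at fourfold junctions. The exponential law ends when $e^{-t/(3E_+)}$ reaches the lattice spacing.

The decay energy depends on the geometry of the domains. Consider the small cubes model of Ref. 3 at $l=\infty$, with the site placed uniformly in a unit cube. By Eq. (14), the four lunes at an edge have maximal strength $\frac83(q_1-q_3)$. By Eq. (13), an octant contributes $n_0\cdot q\cdot n_0$, with $n_0$ the unit vector along its diagonal. A vertex therefore has maximal strength $8q_1$.

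The distances to the nearest planes of the three families are independent and uniform. An edge requires two of them to be small, and a vertex requires three. We can repeat Sec. III D with these distances in place of the $\Delta_i$, and Eq. (19) holds because the cubes are independent. The result is

$$\ln N_\infty(t)=-\frac{t}{E_+^{\rm cub}}+O(\ln t),\qquad E_+^{\rm cub}=\max\left\{\tfrac43(q_1-q_3),\ \tfrac83q_1\right\}.\tag{25}$$

For the three rows of the table this gives $8/3$, $2$ and $8/3$. The two models look alike in simulations at $l=7$ [3], but their limiting decay energies differ by a factor of at least $3/2$ in these cases.

### F. Transition to the doubly exponential tail

We now prove Eq. (8). By Eq. (3), $E[0,1)\le4\pi q_1\ln l+C$. Equation (19) with $\varrho=1$ then gives the left inequality.

For the right inequality we construct a configuration in which all nearby quadrupoles point almost radially. Take $\varrho\ge\max[e,\ln(3l)]$ and put $u=\ln(l\varrho)$, so that $1\le u\le2\varrho$. Let $\theta=u^{-1/2}$, and choose a maximal set of directions with mutual angles at least $\theta$. It has at most $Cu$ elements, and every direction is within $\theta$ of one of them. Consider the following event:

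- For each chosen direction there is exactly one seed with $\varrho\le|x|\le\varrho+\delta$ within an angle $\theta/3$ of it.
- The quadrupole of this seed has an eigenvector with eigenvalue $q_1$ within $\theta$ of that direction.
- There are no other seeds in $B_{4\varrho}$.

Each allowed region has volume at least $c/(ul)$, and each orientation condition has probability at least $c/u$. The probability of the event is therefore at least

$$\left(\frac c{u^2l}\right)^{Cu}e^{-C\varrho^3}\ge e^{-C(u^2+\varrho^3)}\ge e^{-C\varrho^3}.\tag{26}$$

On this event, every site $y=rn$ with $r<\varrho$ belongs to the cell of one of the specified seeds. If $\omega_i$ is the direction of such a seed, then

$$|y-x_i|^2=r^2+\varrho^2-2r\varrho\,n\cdot\omega_i+O(\varrho\delta).$$

The nearest seed thus satisfies $1-n\cdot\omega_i\le C(\theta^2+\delta/r)$. It follows that

$$n\cdot q(y)\cdot n\ge q_1-C(\theta^2+\delta/r).$$

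Summing over sites and using $\theta^2u=1$, we obtain $E[0,\varrho)\ge4\pi q_1u-C$.

By Eq. (19) applied to $-E$, a sufficiently large constant $\tau$ makes $\mathrm{Prob}(E[\varrho,\infty)<-\tau)$ less than half of the bound in Eq. (26). Consequently,

$$N_l\big(4\pi q_1\ln(l\varrho)-C\big)\ge e^{-C\varrho^3}.$$

Expressing $\varrho$ through $t$ completes the proof of Eq. (8). The slope $3/(4\pi q_1)$ agrees with the saddle point result for independent quadrupoles [4]. Local order shifts this part of the tail outward by $4\pi q_1\ln l+O(1)$.

### G. Consequences and range of validity

Equations (5) and (9) relate the tail to the width of the DOS with no adjustable parameter. For every quadrupole, the more slowly decaying tail has

$$\frac{E_e}{\sigma_\infty}=\frac{2\sqrt{15}}{3\pi}\approx0.82.\tag{27}$$

For the other tail the ratio lies between this value and $\sqrt5/\pi\approx0.71$, the latter being reached by the axial QG. In particular, the axial tail that looked Gaussian in Ref. 3 is also exponential for large domains. It has a smaller decay energy and a shorter range than the opposite tail.

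Quasi-equilibrium requires a finite average $Z=\langle e^{-E/kT}\rangle$. By Eq. (8), $Z$ is finite for every finite $l$ and every $T>0$. For $kT>E_-$, Eq. (6) shows that it stays bounded as $l\to\infty$. For $kT<E_-$, Eq. (7) at the end of its window gives

$$Z\ge l^{\,3(E_-/kT-1)}(\ln l)^{-C}$$

for large $l$, where $C$ now also depends on $T$. The threshold $kT=E_-$ is therefore sharp only in the limit of large domains.

These results are asymptotic and concern the integrated DOS. We have not determined the power-law prefactor of the exponential tail or the crossover between the two regimes. For the sizes simulated in Ref. 3, $\ln l$ is small and the $O(\ln t)$ correction need not be negligible. Fitted slopes may then differ appreciably from Eq. (5). Smoothed interfaces and dipole glasses are not treated here.

## IV. CONCLUSIONS

The exponential tails of the locally ordered QG come from logarithmic singularities of the potential at fourfold junctions of domains. Their decay energy is given by Eq. (5) for an arbitrary quadrupole. The strongest junction is formed by four right-angled wedges or by the cones of an isosceles tetrahedron, according to the sign of $\det q$.

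For finite domains the exponential law does not continue to arbitrarily deep energies. To leading order it ends at $3E_\pm\ln l$, and the ultimate tail is the doubly exponential law of Eq. (8).
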